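\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Segal's theorem for non-integrable deformations of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Segal's theorem on rational curves in $\CP^n$ survives non-integrable deformations of the complex structure. Let $J$ be an almost complex structure at $C^1$-distance at most $1/5$ from the standard one. Then, in every degree $d$, the space of based $J$-holomorphic spheres is diffeomorphic to the space of based rational maps, and it approximates the double loop space of $\CP^n$ up to dimension $(2n-1)d$. The size of the neighbourhood depends neither on $d$ nor on $n$, and we show that no such uniform neighbourhood exists for $\CP^3\times\CP^2$. The main analytic ingredient is an $\mathrm L^\infty$ estimate for the linearized Cauchy--Riemann equation which is uniform under bubbling.
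\end{abstract}

\section*{Introduction}

In several conformally invariant variational problems, the absolute minimizers in a topological sector form a finite dimensional space. One expects this space to capture more and more of the topology of the whole configuration space as the charge grows. Atiyah and Jones \cite{AJ} conjectured this for instantons, and Segal proved it for the Dirichlet energy of maps from $S^2=\C\cup\{\infty\}$ into $\CP^n$, whose minimizers of positive degree are the rational maps.

Given an almost complex structure $J$ on a manifold $X$ and a class $A\in H_2(X;\mathbf Z)$, we denote by $\Hol_A(J)$ the space of all $J$-holomorphic maps $u:S^2\to X$ in the class $A$. Multiple covers are included and no quotient is taken. We set $\ev(u)=u(\infty)$ and $\Hol_A(J,x_0)=\ev^{-1}(x_0)$. For $X=\CP^n$ the class is the degree $d$, the standard structure is called $J_0$, and $\Omega^2_d\CP^n$ is the space of based continuous maps of degree $d$.

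\begin{theorem}[Segal \cite{Se}]\label{segal}
For $n,d\geq1$, the inclusion $\Hol_d(J_0,x_0)\to\Omega^2_d\CP^n$ induces an isomorphism on $\pi_j$ for $j<(2n-1)d$ and a surjection for $j=(2n-1)d$.
\end{theorem}

This theorem has been extended to Grassmannians and flag manifolds, see \cite{Ki,BHMM}. The proofs use the algebraic structure of the target, and typically describe a curve by its zeros and poles. The statement, however, does not require integrability. If $J$ is compatible with the symplectic form, then $J$-holomorphic spheres still minimize a Dirichlet energy in their homotopy class \cite{Gr}. Cohen, Jones and Segal \cite{CJS} raised the stability question for symplectic manifolds, and conjectured that it is governed by a fibration property of the evaluation map. Miller \cite{Mi} then asked whether Theorem \ref{segal} holds for other almost complex structures on projective space. For compatible structures on $\CP^2$ he proved that the inclusion is \emph{surjective} in homology in a range growing with $d$, by combining automatic transversality in dimension four with a gluing construction. This is the closest earlier work. We are not aware of a published proof of Segal's theorem for any non-integrable $J$ when $n\geq3$.

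Two difficulties appear even for $J$ close to $J_0$. First, the theorem concerns all degrees at once, whereas a compactness argument only provides a neighbourhood of $J_0$ that depends on $d$. Second, $\Hol_d(J)$ is not compact, even modulo reparametrization. Transversality along a path of structures is therefore not enough, since the topology could change at infinity, where bubbles form. Our main result overcomes both. We equip $\CP^n$ with the Fubini--Study metric of holomorphic sectional curvature $4$ and its Levi-Civita connection $\nabla$. Endomorphisms are measured in operator norm.

\begin{theorem}\label{main}
Let $n\geq1$ and let $J$ be a smooth almost complex structure on $\CP^n$ such that
\begin{equation}\label{hyp}
|J-J_0|\leq\tfrac15\qquad\text{and}\qquad|\nabla_vJ|\leq\tfrac15|v|\quad\text{for all }v\in T\CP^n.
\end{equation}
Then the following holds for every $d\geq1$ and every $x_0\in\CP^n$.
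\begin{enumerate}
\item $\Hol_d(J)$ is a smooth manifold and $\ev:\Hol_d(J)\to\CP^n$ is a smooth fibre bundle.
\item There is a diffeomorphism $\Hol_d(J_0,x_0)\to\Hol_d(J,x_0)$ which, as a map into $\Omega^2_d\CP^n$, is homotopic to the inclusion.
\item The inclusion $\Hol_d(J,x_0)\to\Omega^2_d\CP^n$ induces an isomorphism on $\pi_j$ for $j<(2n-1)d$ and a surjection for $j=(2n-1)d$.
\end{enumerate}
\end{theorem}

No genericity, compatibility or integrability is assumed. The theorem answers Miller's question positively in an explicit neighbourhood of $J_0$, in all dimensions. It makes no claim about structures far from $J_0$ in $C^1$, or about domains of positive genus.

Theorem \ref{main} follows from a general statement. As in algebraic geometry, we call $J$ \emph{convex} if, along every $J$-holomorphic sphere $u$, the linearized Cauchy--Riemann operator $D_u$ is onto when restricted to the sections vanishing at $\infty$.

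\begin{theorem}\label{general}
Let $(X,\omega)$ be a closed symplectic manifold, let $(J_t)_{t\in[0,1]}$ be a smooth path of $\omega$-tame convex almost complex structures, and let $A\in H_2(X;\mathbf Z)$. Then each $\ev:\Hol_A(J_t)\to X$ is a smooth fibre bundle. Moreover there are diffeomorphisms $\Psi_t:\Hol_A(J_0)\to\Hol_A(J_t)$, depending smoothly on $t$, with $\Psi_0=\mathrm{id}$ and $\ev\circ\Psi_t=\ev$.
\end{theorem}

The proof uses no gluing theorem. A path of spheres which is Lipschitz for the uniform distance cannot bubble in finite time, so it suffices to deform spheres with bounded speed in $\mathrm L^\infty$. The next estimate makes this possible.

\begin{theorem}\label{supestimate}
Under the hypotheses of Theorem \ref{general}, there is $C>0$ with the following property. For every $t$, every $u\in\Hol_A(J_t)$ and every smooth $u^*TX$-valued $(0,1)$-form $\psi$ with $|\psi|\leq|\diff u|$, there is a smooth section $\xi$ of $u^*TX$ such that
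\[
D_u\xi=\psi,\qquad\xi(\infty)=0,\qquad\|\xi\|_{\mathrm L^\infty}\leq C.
\]
\end{theorem}

This estimate is critical, since $\psi$ is only bounded in $\mathrm L^2$ and $\mathrm W^{1,2}$ does not embed into $\mathrm L^\infty$. We prove it by duality. Solutions of the adjoint equation are bounded in $\mathrm L^{2,\infty}$, and in neck regions they are paired with $\diff u$, which is small in $\mathrm L^{2,1}$. The use of this duality in necks is due to Lin and Rivi\`ere \cite{LR}. On the bubble tree we argue from the leaves to the root, as one does to show that stable maps to a convex variety are unobstructed \cite{FP}. Finally, convexity under \eqref{hyp} comes from a Bochner formula, in the same way as a Weitzenb\"ock formula gives the regularity of instantons of all charges in \cite{AHS}.

The existence of a single neighbourhood for all degrees relies on the strict positivity of the bisectional curvature. It does not follow from the convexity of $J_0$.

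\begin{proposition}\label{product}
Every $C^1$-neighbourhood of the standard structure $J_0$ of $\CP^3\times\CP^2$ contains a smooth $J$ such that $\Hol_{(d,0)}(J)$ is disconnected for some $d$. By contrast, $\Hol_{(d,0)}(J_0)$ is connected for all $d\geq0$.
\end{proposition}

\medskip
Section 1 fixes the notation and states the classical results that we use. Section 2 introduces the adjoint equation, and Section 3 proves convexity near $J_0$. The necks are treated in Section 4 and Theorem \ref{supestimate} is proved in Section 5. Section 6 contains the proofs of Theorems \ref{general} and \ref{main} and of Proposition \ref{product}. Two elementary lemmas are left to the appendix.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries on $J$-holomorphic spheres}

Let $(X,\omega)$ be a closed symplectic manifold with a Riemannian metric $\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$. Let $(J_t)_{t\in[0,1]}$ be a smooth path of almost complex structures which are tame, that is $\omega(v,J_tv)>0$ for $v\neq0$. Unless stated otherwise, constants depend only on these data and on the class $A$. We write $J$ for $J_t$ when $t$ is fixed.

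We work in the coordinate $z=x+iy$ of $\C$, with the Euclidean metric, and $B_r(c)$ is the disc of centre $c$ and radius $r$. A map $u$ is $J$-holomorphic if $u_x+J(u)u_y=0$. We set $E(u,\Omega)=\int_\Omega|\diff u|^2$. By tameness, the total energy is bounded on $\bigcup_t\Hol_A(J_t)$. Spaces of holomorphic spheres carry the $C^\infty$ topology.

A $(0,1)$-form is identified with its value on $\partial_x$. The linearization of the equation is then
\begin{equation}\label{lin}
D_u\xi=\nabla_x\xi+J\nabla_y\xi+(\nabla_\xi J)u_y .
\end{equation}
Let $\mathcal W_u$ be the space of $\mathrm W^{1,3}$ sections of $u^*TX$ over $S^2$ which vanish at $\infty$. Let $\mathcal L_u$ be the space of $u^*TX$-valued $(0,1)$-forms which are in $\mathrm L^3$ for the round metric, that is $\int_\C|\psi|^3(1+|z|^2)<\infty$. The operator $D_u:\mathcal W_u\to\mathcal L_u$ is Fredholm, and $\xi$ is smooth whenever $D_u\xi$ is smooth \cite[Appendix C]{MS}.

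\begin{definition}
The structure $J$ is convex if $D_u:\mathcal W_u\to\mathcal L_u$ is onto for every $J$-holomorphic map $u:S^2\to X$.
\end{definition}

We use two classical results. The first combines the mean value inequality with the decay of energy on long cylinders \cite[Lemmas 4.3.1 and 4.7.3]{MS}.

\begin{lemma}\label{annulus}
There are $\varepsilon_0,\theta,C>0$ such that, if $u$ is $J_t$-holomorphic on $\{r<|z|<R\}$ with energy $e\leq\varepsilon_0$, then
\[
|z|\,|\diff u(z)|\leq C\sqrt e\left(\Big(\frac r{|z|}\Big)^\theta+\Big(\frac{|z|}R\Big)^\theta\right)\qquad\text{for }8r\leq|z|\leq R/8.
\]
\end{lemma}

The second is Gromov's compactness theorem for spheres with one marked point \cite[Theorem 5.5.5]{MS}.

\begin{theorem}\label{gromov}
Let $A\neq0$, $t_k\to t$ and $u_k\in\Hol_A(J_{t_k})$. Up to a subsequence, there is a finite rooted tree with the following data:
\begin{itemize}
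\item for each vertex $v$, a $J_t$-holomorphic sphere $u^v$, possibly constant, and maps $\phi_k^v(z)=c^v_k+\rho^v_kz$ with $\rho^v_k>0$;
\item for each child $w$ of $v$, a point $z_w\in\C$. These points form a finite set $N_v$.
\end{itemize}
They have the following properties.
\begin{enumerate}
\item $u_k\circ\phi^v_k\to u^v$ in $C^\infty_\loc(\C\setminus N_v)$. If $v$ is the root, the convergence holds in $C^\infty_\loc(S^2\setminus N_v)$.
\item If $w$ is a child of $v$, then $(\phi_k^v)^{-1}\circ\phi^w_k\to z_w$ locally uniformly on $\C$, and
\[
\lim_{\delta\to0}\limsup_{k\to\infty}E\big(u_k,\ \phi^v_k(B_\delta(z_w))\setminus\phi_k^w(B_{1/\delta}(0))\big)=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The marked point is $\infty$, and the root is the component which carries it in the limit. On every other component we place at $\infty$ the node leading to the root. The M\"obius transformations of \cite{MS} can then be corrected, by transformations tending to the identity, so that they fix $\infty$. Their rotational parts converge along a subsequence and are absorbed into $u^v$.
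\end{remark}

\section{The adjoint equation: representation and $\mathrm L^{2,\infty}$ bound}

The continuous linear forms on $\mathcal L_u$ are the maps $\psi\mapsto\int_\C\langle\psi,\zeta\rangle$, where $\zeta$ is a measurable section of $u^*TX$ over $\C$ with
\begin{equation}\label{dualspace}
\int_\C|\zeta|^{3/2}(1+|z|^2)^{-1/2}<\infty .
\end{equation}

\begin{definition}
A dual pair along a $J$-holomorphic sphere $u$ consists of a section $\zeta$ satisfying \eqref{dualspace} and a finite $u^*TX$-valued measure $\mu$ on $\C$, such that
\begin{equation}\label{dual}
\int_\C\langle D_u\xi,\zeta\rangle=\int_\C\langle\xi,\diff\mu\rangle
\end{equation}
for all smooth sections $\xi$ with compact support in $\C$. Its interaction measure is $m=|\diff u|\,|\zeta|\,\diff x\,\diff y$.
\end{definition}

We write $\|\cdot\|$ for the total mass of a measure. Since $|\diff u|=\mathrm O(|z|^{-2})$ at infinity, H\"older's inequality shows that $\|m\|$ is finite. Dual pairs can be rescaled. If $\phi(z)=c+\rho z$ with $\rho>0$, then $(\rho\,\zeta\circ\phi,(\phi^{-1})_*\mu)$ is a dual pair along $u\circ\phi$, and its interaction measure is $(\phi^{-1})_*m$.

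The complex vector bundle $(TX,J_t)$ over $[0,1]\times X$ is a direct summand of a trivial bundle $\C^N$. Fix smooth complex linear bundle maps $P:\C^N\to TX$ and $I:TX\to\C^N$ with $PI=\mathrm{id}$. Transposes are taken for the real inner products, and $P$, $I$ are evaluated at $(t,u)$. We represent $\zeta$ by the $\C^N$-valued function
\[
Z=P^\top\zeta,\qquad\text{so that}\quad\zeta=I^\top Z.
\]
For $\varphi\in C^\infty_c(\C,\C^N)$, formula \eqref{lin} gives
\[
D_u(P\varphi)=P(\varphi_x+i\varphi_y)+b(\diff u,\varphi),
\]
where $b$ is bilinear and depends smoothly on $(t,u)$. Hence \eqref{dual} implies
\begin{equation}\label{extrinsic}
\int_\C\langle\varphi_x+i\varphi_y,Z\rangle+\int_\C\langle b(\diff u,\varphi),\zeta\rangle=\int_\C\langle P\varphi,\diff\mu\rangle .
\end{equation}

\begin{proposition}\label{cauchy}
For every dual pair, there is a $\C^N$-valued measure $\nu$ with $\|\nu\|\leq C(\|\mu\|+\|m\|)$ such that
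\begin{equation}\label{rep}
Z=\frac1{2\pi\bar z}*\nu .
\end{equation}
In particular, for every disc,
\begin{equation}\label{morrey}
\int_{B_r(c)}|\zeta|\leq Cr\,(\|\mu\|+\|m\|).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{extrinsic} says that $(\partial_x-i\partial_y)Z=\nu$ for a measure $\nu$ with $|\nu|\leq C(|\mu|+m)$. The function $1/(2\pi\bar z)$ is a fundamental solution of $\partial_x-i\partial_y$, so $H=Z-\frac1{2\pi\bar z}*\nu$ is antiholomorphic on $\C$. By \eqref{dualspace} and H\"older's inequality, $\int_{B_R(0)}|Z|=\mathrm O(R^{4/3})$. Together with Lemma \ref{potential}, this gives $\int_{B_R(0)}|H|=\mathrm o(R^2)$. The mean value property then yields $H=0$. Estimate \eqref{morrey} follows from \eqref{rep} and Lemma \ref{potential}.
\end{proof}

\begin{remark}
Formula \eqref{rep} bounds $\zeta$ in $\mathrm L^{2,\infty}(\C)$. We shall only use the scale invariant consequence \eqref{morrey} of this bound.
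\end{remark}

\begin{corollary}\label{cokernel}
If $D_u:\mathcal W_u\to\mathcal L_u$ is not onto, there is a dual pair $(\zeta,0)$ along $u$ with $\zeta\neq0$. The section $\zeta$ is smooth on $\C$ and $|\zeta|=\mathrm O(1/|z|)$ at infinity.
\end{corollary}

\begin{proof}
The range of $D_u$ is closed, so it is annihilated by a nonzero continuous linear form. This gives $\zeta$. By \eqref{extrinsic}, $Z$ solves a linear system $(\partial_x-i\partial_y)Z=\beta Z$ whose coefficient $\beta$ is smooth and satisfies $|\beta|\leq C|\diff u|=\mathrm O(|z|^{-2})$. Hence $Z$ is smooth. For large $|z|$, the interior estimate on $B_{|z|/2}(z)$ and \eqref{morrey} give
\[
|Z(z)|\leq C|z|^{-2}\int_{B_{|z|/2}(z)}|Z|=\mathrm O(1/|z|).\qedhere
\]
\end{proof}

\section{Bochner formula and convexity near the standard structure}

In this section $X=\CP^n$ and $\omega(v,w)=\langle J_0v,w\rangle$. With the convention $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$, the curvature of the Fubini--Study metric satisfies
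\[
\langle R(v,w)J_0\eta,\eta\rangle=2\,\omega(v,w)|\eta|^2+2\big(\langle v,\eta\rangle\langle w,J_0\eta\rangle-\langle v,J_0\eta\rangle\langle w,\eta\rangle\big).
\]
The right-hand side is at least $2|v|^2|\eta|^2$ when $w=J_0v$, and its absolute value is always at most $4|v||w||\eta|^2$. By linearity in $w$,
\begin{equation}\label{positive}
\langle R(v,w)J_0\eta,\eta\rangle\geq|v|^2|\eta|^2\qquad\text{whenever }|w-J_0v|\leq\tfrac14|v|.
\end{equation}

\begin{lemma}[Bochner formula]\label{bochner}
Let $u:\C\to\CP^n$ be smooth and set $L=\nabla_x-J_0\nabla_y$. Every smooth compactly supported section $\eta$ of $u^*T\CP^n$ satisfies
\[
\int_\C|L\eta|^2=\int_\C|\nabla\eta|^2+\int_\C\langle R(u_x,u_y)J_0\eta,\eta\rangle .
\]
\end{lemma}

\begin{proof}
We have $|L\eta|^2=|\nabla\eta|^2-2\langle\nabla_x\eta,J_0\nabla_y\eta\rangle$. Since $J_0$ is parallel and skew-symmetric, integration by parts in $x$ and in $y$ gives respectively
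\[
\int\langle\nabla_x\eta,J_0\nabla_y\eta\rangle=-\int\langle\eta,J_0\nabla_x\nabla_y\eta\rangle,\qquad
\int\langle\nabla_x\eta,J_0\nabla_y\eta\rangle=\int\langle\eta,J_0\nabla_y\nabla_x\eta\rangle .
\]
Add these two identities and use the fact that $R(u_x,u_y)$ commutes with $J_0$.
\end{proof}

To compare $J$ with $J_0$, we use the endomorphism
\begin{equation}\label{Phi}
\Phi=\tfrac12(1-J_0J)=1-\tfrac12J_0(J-J_0),\qquad\text{which satisfies}\quad\Phi J=J_0\Phi .
\end{equation}

\begin{proposition}\label{convex}
If $|J-J_0|\leq\frac14$ and $|\nabla_vJ|\leq\frac14|v|$ for all $v$, then $J$ is tame and convex.
\end{proposition}

\begin{proof}
Tameness follows from $\omega(v,Jv)\geq\frac34|v|^2$. Let $u$ be a $J$-holomorphic sphere, so that $u_y=Ju_x$ and $|u_y|\leq\frac54|u_x|$. From \eqref{Phi} we get $|\Phi|\leq\frac98$, $|\Phi^{-1}|\leq\frac87$ and $|\nabla_v\Phi|\leq\frac18|v|$. By \eqref{lin},
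\[
\Phi D_u\Phi^{-1}=\nabla_x+J_0\nabla_y+B,
\]
where
\[
B\xi=-(\nabla_x\Phi)\Phi^{-1}\xi-J_0(\nabla_y\Phi)\Phi^{-1}\xi+\Phi(\nabla_{\Phi^{-1}\xi}J)u_y .
\]
Therefore
\[
|B|\leq\frac87\Big(\frac18+\frac18\cdot\frac54+\frac98\cdot\frac14\cdot\frac54\Big)|u_x|=\frac{81}{112}|u_x|\leq\frac34|u_x|.
\]
Assume that $D_u:\mathcal W_u\to\mathcal L_u$ is not onto, and take $\zeta$ from Corollary \ref{cokernel}. The section $\zeta'=(\Phi^{-1})^\top\zeta$ is nonzero and smooth, it is $\mathrm O(1/|z|)$ at infinity, and it solves the adjoint equation $L\zeta'=B^\top\zeta'$.

Let $\chi$ be a cut-off function equal to $1$ on $B_\Lambda(0)$ and supported in $B_{2\Lambda}(0)$, with $|\diff\chi|\leq2/\Lambda$. Set $\eta=\chi\zeta'$. Then
\[
|L\eta|^2\leq\Big(\frac34|u_x||\eta|+|\diff\chi||\zeta'|\Big)^2\leq\frac{27}{32}|u_x|^2|\eta|^2+3|\diff\chi|^2|\zeta'|^2 .
\]
Lemma \ref{bochner} and \eqref{positive} now give
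\[
\int_{B_\Lambda(0)}|\nabla\zeta'|^2\leq3\int_\C|\diff\chi|^2|\zeta'|^2=\mathrm O(\Lambda^{-2}).
\]
So $\zeta'$ is parallel. As it tends to zero at infinity, it vanishes, which is a contradiction.
\end{proof}

The degree of $u$ plays no role in this proof, because the error term and the curvature term are both proportional to $|\diff u|^2$.

\begin{lemma}\label{path}
A structure $J$ satisfying \eqref{hyp} can be joined to $J_0$ by a smooth path of tame convex structures.
\end{lemma}

\begin{proof}
Set $\Phi_t=1+t(\Phi-1)$ and $J_t=\Phi_t^{-1}J_0\Phi_t$, so that $J_1=J$ by \eqref{Phi}. We have $|\Phi|\leq\frac{11}{10}$, $|\Phi_t^{-1}|\leq\frac{10}9$ and $|\nabla_v\Phi_t|\leq\frac1{10}|v|$. The identity
\[
\Phi_t(J_t-J_0)=t(J_0\Phi-\Phi J_0)=t\,\Phi(J-J_0)
\]
gives $|J_t-J_0|\leq\frac{10}9\cdot\frac{11}{10}\cdot\frac15<\frac14$. Differentiating $\Phi_tJ_t=J_0\Phi_t$, we find
\[
\Phi_t\nabla_vJ_t=J_0\nabla_v\Phi_t-(\nabla_v\Phi_t)J_t ,
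\]
and hence $|\nabla_vJ_t|\leq\frac{10}9\cdot\frac1{10}\cdot\frac94|v|=\frac14|v|$. Proposition \ref{convex} applies to every $J_t$.
\end{proof}

\section{Contribution of the necks to the adjoint equation}

We return to the setting of Section 1. The next estimate says that the interaction measure cannot concentrate in a neck, however long the neck is.

\begin{proposition}\label{neck}
Let $(\zeta,\mu)$ be a dual pair along a $J_t$-holomorphic sphere $u$. Assume that the energy $e$ of $u$ on $\{r<|z-c|<R\}$ is at most $\varepsilon_0$. Then
\[
m\big(\{8r\leq|z-c|\leq R/8\}\big)\leq C\sqrt e\,(\|\mu\|+\|m\|),
\]
where $C$ does not depend on $r$ and $R$.
\end{proposition}

\begin{proof}
We may assume that $c=0$. The annulus $\{8r\leq|z|\leq R/8\}$ is covered by its intersections $\Omega_s$ with the sets $\{s/2<|z|\leq s\}$, where $s$ runs over the powers of $2$ in $[8r,R/4]$. By Lemma \ref{annulus} and \eqref{morrey},
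\[
m(\Omega_s)\leq\sup_{\Omega_s}|\diff u|\int_{B_s(0)}|\zeta|\leq C\sqrt e\left(\Big(\frac rs\Big)^\theta+\Big(\frac sR\Big)^\theta\right)(\|\mu\|+\|m\|).
\]
Summing over $s$ gives two bounded geometric series.
\end{proof}

\section{$\mathrm L^\infty$ estimate for the linearized equation}

From now on every $J_t$ is convex. We first prove the dual form of Theorem \ref{supestimate}.

\begin{proposition}\label{dualestimate}
There is $C>0$ such that, for every $t$ and every $u\in\Hol_A(J_t)$, each dual pair along $u$ satisfies
\[
\int_\C|\diff u|\,|\zeta|\leq C\|\mu\|.
\]
\end{proposition}

\begin{proof}
If $A=0$, then $u$ is constant and there is nothing to prove. Let $A\neq0$ and assume that the estimate fails. Then there are $t_k\to t$, spheres $u_k\in\Hol_A(J_{t_k})$, and dual pairs $(\zeta_k,\mu_k)$ along $u_k$ with
\begin{equation}\label{normal}
\|m_k\|=1,\qquad\|\mu_k\|\to0 .
\end{equation}
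Apply Theorem \ref{gromov}. For each vertex $v$, denote by $u_k^v$, $\zeta_k^v$, $Z_k^v$ and $m_k^v$ the objects rescaled by $\phi_k^v$. The masses in \eqref{normal} are unchanged by rescaling. By Proposition \ref{cauchy} and Lemma \ref{potential}, we may assume that $Z^v_k\to Z^v$ in $\mathrm L^1_\loc(\C)$ for every $v$. Set $\zeta^v=I^\top Z^v$, where $I$ is evaluated at $(t,u^v)$. Then $Z^v=P^\top\zeta^v$, and
\begin{equation}\label{growth}
\int_{B_R(0)}|\zeta^v_k|\leq CR,\qquad\int_{B_R(0)}|\zeta^v|\leq CR\qquad\text{for all }R>0.
\end{equation}
We claim that, for every vertex $v$,
\begin{equation}\label{claim}
m_k^v(B_R(0))\to0\qquad\text{for all }R>0.
\end{equation}
We argue by induction, starting from the leaves. Fix $v$ and assume \eqref{claim} for its children.

\medskip\noindent\emph{Step 1: no mass concentrates at the nodes.} Let $w$ be a child of $v$ and write $(\phi^v_k)^{-1}\circ\phi_k^w(z)=c_k+\rho_kz$, so that $c_k\to z_w$ and $\rho_k\to0$. By Theorem \ref{gromov}, the energy of $u_k^v$ on $\{\rho_k/\delta<|z-c_k|<\delta/2\}$ is at most $e(\delta)$ for large $k$, where $e(\delta)\to0$ as $\delta\to0$. For small $\delta$ and large $k$, Proposition \ref{neck} gives
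\[
m^v_k\big(\{8\rho_k/\delta\leq|z-c_k|\leq\delta/16\}\big)\leq C\sqrt{e(\delta)} .
\]
Moreover $m_k^v(B_{8\rho_k/\delta}(c_k))=m^w_k(B_{8/\delta}(0))$, which tends to $0$ by the induction hypothesis. Hence
\begin{equation}\label{noatom}
\lim_{\delta\to0}\limsup_{k\to\infty}m^v_k(B_\delta(z_w))=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the limit equation holds across the nodes.} We let $k\to\infty$ in \eqref{extrinsic}, written for the rescaled pair and a fixed $\varphi\in C_c^\infty(\C,\C^N)$. The first term converges because $Z^v_k\to Z^v$ in $\mathrm L^1_\loc$, and the right-hand side tends to $0$ by \eqref{normal}. The second term converges outside any neighbourhood of $N_v$. Near $N_v$ it is controlled by $m^v_k$, and is therefore negligible by \eqref{noatom}. We obtain $\int\langle D_{u^v}(P\varphi),\zeta^v\rangle=0$. Taking $\varphi=I\xi$, we conclude that
\begin{equation}\label{limit}
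\int_\C\langle D_{u^v}\xi,\zeta^v\rangle=0
\end{equation}
for every smooth section $\xi$ of $(u^v)^*TX$ with compact support in $\C$.

\medskip\noindent\emph{Step 3: the limit vanishes.} Let $\psi$ be a smooth $(0,1)$-form with compact support in $\C$. By convexity of $J_t$, there is a smooth section $\xi$ over $S^2$ with $D_{u^v}\xi=\psi$ and $\xi(\infty)=0$. In particular $|\xi|=\mathrm O(1/|z|)$. Let $\chi$ be a cut-off function equal to $1$ on $B_\Lambda(0)$ and supported in $B_{2\Lambda}(0)$, with $|\diff\chi|\leq2/\Lambda$. For large $\Lambda$, equation \eqref{limit} applied to $\chi\xi$ and \eqref{growth} give
\[
\Big|\int_\C\langle\psi,\zeta^v\rangle\Big|\leq C\int_\C|\diff\chi||\xi||\zeta^v|=\mathrm O(1/\Lambda).
\]
Since $\psi$ is arbitrary, $\zeta^v=0$. Thus $Z_k^v\to0$ in $\mathrm L^1_\loc(\C)$. As $\diff u_k^v$ is locally bounded on $\C\setminus N_v$, the measures $m^v_k$ tend to $0$ on compact subsets of $\C\setminus N_v$. Together with \eqref{noatom}, this proves \eqref{claim} for $v$.

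\medskip\noindent\emph{Step 4: conclusion at the root.} Let $v$ be the root. The maps $u_k^v$ converge smoothly near $\infty$, so $|\diff u_k^v|\leq C|z|^{-2}$ for large $|z|$, uniformly in $k$. Summing over dyadic annuli and using \eqref{growth}, we get $m^v_k(\C\setminus B_R(0))\leq C/R$ for large $R$. With \eqref{claim}, this shows that $\|m_k\|\to0$, which contradicts \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{supestimate}]
Let $K$ be the kernel of $D_u:\mathcal W_u\to\mathcal L_u$, which is finite dimensional. By convexity there is $\xi_0\in\mathcal W_u$ with $D_u\xi_0=\psi$. It suffices to bound the distance $\kappa$ from $\xi_0$ to $K$ in the uniform norm.

By the theorems of Hahn--Banach and Riesz, there is a measure $\mu$ on $S^2$ with $\|\mu\|\leq1$ which annihilates $K$ and satisfies $\int\langle\xi_0,\diff\mu\rangle=\kappa$. All elements of $\mathcal W_u$ vanish at $\infty$, so we may restrict $\mu$ to $\C$. The linear form $\xi\mapsto\int\langle\xi,\diff\mu\rangle$ is continuous on $\mathcal W_u$ and vanishes on $K$. Since $D_u$ is onto, this form factors through a continuous linear form on $\mathcal L_u$. Thus there is $\zeta$ satisfying \eqref{dualspace} such that \eqref{dual} holds for all $\xi\in\mathcal W_u$. By Proposition \ref{dualestimate},
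\[
\kappa=\int_\C\langle\psi,\zeta\rangle\leq\int_\C|\diff u|\,|\zeta|\leq C.\qedhere
\]
\end{proof}

\section{Stability of the spaces of holomorphic spheres}

\subsection{Deformation without bubbling}

After reparametrizing the path, we may assume that $J_t$ is defined for all $t\in\R$ and is locally constant outside $[0,1]$. Consider
\[
\mathcal M=\{(t,u):t\in\R,\ u\in\Hol_A(J_t)\},\qquad\Pi(t,u)=(t,u(\infty))\in\R\times X .
\]
By convexity and the implicit function theorem, $\mathcal M$ is a smooth finite dimensional manifold and $\Pi$ is a submersion. The tangent space at $(t,u)$ consists of the pairs $(\tau,\xi)$ such that
\begin{equation}\label{tangent}
D_u\xi+\tau\,(\partial_tJ_t)u_y=0 .
\end{equation}

\begin{lemma}\label{lift}
Let $\tau\in\R$ and let $V$ be a smooth vector field on $X$. Then the vector field $(\tau,V)$ on $\R\times X$ lifts to a smooth complete vector field on $\mathcal M$.
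\end{lemma}

\begin{proof}
Fix $(t,u)\in\mathcal M$. By \eqref{lin}, the smooth $(0,1)$-form
\[
\psi=-D_u(V\circ u)-\tau(\partial_tJ_t)u_y
\]
satisfies $|\psi|\leq C|\diff u|$, where $C$ now also depends on $\tau$ and $V$. Theorem \ref{supestimate} gives $\xi'$ with $D_u\xi'=\psi$, $\xi'(\infty)=0$ and $\|\xi'\|_{\mathrm L^\infty}\leq C$. Set $\xi=V\circ u+\xi'$. Then $(\tau,\xi)$ solves \eqref{tangent}, projects to $(\tau,V)$, and satisfies
\begin{equation}\label{speed}
\|\xi\|_{\mathrm L^\infty}<C_0
\end{equation}
for a constant $C_0$ independent of $(t,u)$.

Since $\Pi$ is a submersion, this tangent vector extends to a smooth local lift of $(\tau,V)$. The lift satisfies \eqref{speed} near $(t,u)$, by continuity. Being a lift and satisfying \eqref{speed} are convex conditions, so a partition of unity provides a global smooth lift which satisfies \eqref{speed} everywhere.

Let $s\mapsto(t_s,u_s)$ be an integral curve defined on a bounded interval. By \eqref{speed},
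\[
\sup_{S^2}\dist(u_s,u_{s'})\leq C_0|s-s'|.
\]
Hence $u_s$ converges uniformly at each end of the interval. By Lemma \ref{uniform}, the curve converges in $\mathcal M$, and so it can be extended. The lift is therefore complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The flow of a complete lift of $(1,0)$ gives the diffeomorphisms $\Psi_t$, and they commute with $\ev$.

To see that $\ev$ is a fibre bundle, fix $t$ and $x_0\in X$. Choose vector fields $V_1,\dots,V_\ell$ which form a basis of $T_{x_0}X$, and let $F^j$ be the flow of a complete lift of $(0,V_j)$. As in Ehresmann's theorem, the map
\[
(s_1,\dots,s_\ell,u)\longmapsto F^1_{s_1}\circ\dots\circ F^\ell_{s_\ell}(t,u),\qquad u\in\Hol_A(J_t,x_0),
\]
restricted to small $s_1,\dots,s_\ell$, trivializes $\ev$ over a neighbourhood of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to the path given by Lemma \ref{path}. This proves the first assertion. The map $\Psi_1$ restricts to a diffeomorphism from $\Hol_d(J_0,x_0)$ onto $\Hol_d(J,x_0)$, and $(t,u)\mapsto\Psi_t(u)$ is a homotopy in $\Omega^2_d\CP^n$ from the inclusion to $\Psi_1$. This proves the second assertion. The third follows from the second and Theorem \ref{segal}.
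\end{proof}

\subsection{The role of positivity}

\begin{proof}[Proof of Proposition \ref{product}]
For $J_0$, the space is the product of $\CP^2$ with the space of rational maps of degree $d$ into $Y=\CP^3$, so it is connected. Let $J_Y$ be the complex structure of $Y$ and let $w\in\C^2$ be an affine chart of $\CP^2$. Below, a dot or a wedge product of $\C^2$-valued objects includes the sum over the two components.

\medskip\noindent\emph{Step 1: a form and a curve.} Since $\C^2\setminus\{0\}$ is simply connected, there is a smooth $h:\C\to\C^2\setminus\{0\}$ with $h=(z^{-2},0)$ for $|z|\geq1$. Then $\eta=h\,\diff z$ is a nowhere vanishing $\C^2$-valued $(1,0)$-form on $S^2$. Set
\[
\alpha(w)=-(\partial_{\bar z}h\cdot w)\,\frac{\bar h}{|h|^2}\,\diff\bar z,\qquad\text{so that}\quad\eta\wedge\alpha(w)=\bar\partial\eta\cdot w .
\]
The form $\alpha(w)$ is linear in $w$ and is supported in $\{|z|\leq1\}$.

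Given $M>0$, there is a holomorphic embedding $u_0:S^2\to Y$, of some degree $d$, with $|\diff u_0|\geq M$ on $\{|z|\leq1\}$. Indeed, take the universal covering $f:\C\to Y$ of a smooth elliptic curve in $Y$, and consider $z\mapsto f(\lambda z)$ with $\lambda$ large. Lift this map to four entire functions without common zero, and approximate them on $B_2(0)$ by four generic polynomials of large degree.

Let $\Sigma=u_0(S^2)$ and $\varrho=\dist(\cdot,\Sigma)$. Near $\Sigma$, let $p$ be the nearest point projection onto $\Sigma$ followed by $u_0^{-1}$.

\medskip\noindent\emph{Step 2: the almost complex structure.} Let $\chi$ be a smooth function equal to $1$ near $0$ and vanishing on $[1,\infty)$. For $K>0$ and small $r>0$, define a $\C^2$-valued $(0,1)$-form on $Y$, depending on the parameter $w$, by
\[
\Theta=\chi\Big(\frac{|w|^2+\varrho^2}{r^2}\Big)\Big[p^*\alpha(w)+K(|w|^2+\varrho^2)\,p^*\bar\eta\Big]^{0,1}.
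\]
Set $J(v,\dot w)=(J_Yv,\ i\dot w-2i\,\Theta(v))$ near $\Sigma\times\{0\}$, and $J=J_0$ elsewhere. Since $\Theta$ is antilinear, $J^2=-1$. A map $(u,w)$ is $J$-holomorphic exactly when $u$ is holomorphic and $\bar\partial w=u^*\Theta$.

Along $\Sigma$ we have $|p^*\alpha(w)|\leq C_1|w|/M$, where $C_1$ depends only on $h$. For fixed $M$, $u_0$ and $K$, it follows that
\[
\limsup_{r\to0}\|J-J_0\|_{C^1}\leq C_2/M,
\]
where $C_2$ depends only on $h$ and $\chi$. We choose $M$ so that $C_2/M$ is as small as required, then $K$ as in Step 3, and finally $r$.

\medskip\noindent\emph{Step 3: an isolated orbit.} The sphere $(u_0,0)$ is $J$-holomorphic. Let $(u,w)$ be a nearby $J$-holomorphic sphere. After a reparametrization, $u$ belongs to a fixed slice through $u_0$ in the finite dimensional manifold $\Hol_d(J_Y)$, transverse to the orbit of $\mathrm{PSL}_2(\C)$. A holomorphic section of $u_0^*TY$ which is everywhere tangent to $\Sigma$ is tangent to this orbit. Hence, for $u$ in the slice and close to $u_0$,
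\[
\|u-u_0\|_{C^1}\leq C\|\varrho\circ u\|_{\mathrm L^2(S^2)}.
\]
By Stokes' theorem,
\[
0=\int_{S^2}\diff(\eta\cdot w)=\int_{S^2}\eta\wedge\big(\alpha(w)-u^*\Theta\big).
\]
For $(u,w)$ close enough to $(u_0,0)$, the cut-off equals $1$ along $(u,w)$, and
\[
u^*\Theta=\alpha(w)+\mathrm O\big(|w|\,\|u-u_0\|_{C^1}\big)+K\big(|w|^2+(\varrho\circ u)^2\big)\big(\bar\eta+\mathrm o(1)\big).
\]
Since $i\,\eta\wedge\bar\eta$ is a positive area form, we obtain
\[
K\big(\|w\|_{\mathrm L^2}^2+\|\varrho\circ u\|_{\mathrm L^2}^2\big)\leq C\|w\|_{\mathrm L^2}\|\varrho\circ u\|_{\mathrm L^2},
\]where $C$ depends on $u_0$ and $h$ but not on $K$ or $r$. If $K>C$, this forces $w=0$ and $u=u_0$.

The orbit of $(u_0,0)$ is therefore open in $\Hol_{(d,0)}(J)$. It is also closed, since it consists of all the elements with image in $\Sigma\times\{0\}$. It does not contain the spheres $(u_0,w_1)$ with $w_1$ constant and $|w_1|>r$, which are $J$-holomorphic as well. Thus $\Hol_{(d,0)}(J)$ is disconnected.
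\end{proof}

\appendix
\section{Appendix}

\subsection{Useful lemmas}

\begin{lemma}\label{potential}
Let $k(z)=1/(2\pi\bar z)$ and let $\nu$ be a finite measure on $\C$. Then $\int_{B_r(c)}|k*\nu|\leq r\|\nu\|$ for every disc. Moreover, the set $\{k*\nu:\|\nu\|\leq1\}$ is precompact in $\mathrm L^1_\loc(\C)$.
\end{lemma}

\begin{proof}
Among discs of radius $r$, the integral of $|k|$ is largest on $B_r(0)$, where it equals $r$. The first assertion follows by Fubini's theorem. For the second, given $\delta>0$, write $k=k_1+k_2$ with $\|k_1\|_{\mathrm L^1}\leq\delta$ and $k_2$ bounded and Lipschitz. The functions $k_1*\nu$ have $\mathrm L^1$ norm at most $\delta$, and the functions $k_2*\nu$ form a precompact family in $C^0_\loc$. The set is therefore totally bounded in $\mathrm L^1$ of every disc.
\end{proof}

\begin{lemma}\label{uniform}
Let $t_k\to t$, and let $u_k\in\Hol_A(J_{t_k})$ converge uniformly to a map $u$. Then $u\in\Hol_A(J_t)$ and the convergence is smooth.
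\end{lemma}

\begin{proof}
We measure derivatives with the round metric of $S^2$. Suppose that $\max|\diff u_k|\to\infty$ along a subsequence, and rescale by this maximum around a point where it is attained. By elliptic regularity \cite[Theorem 4.1.1]{MS}, a subsequence of the rescaled maps converges in $C^1_\loc(\C)$ to a map with nonzero derivative at the origin. But the $u_k$ are equicontinuous, so this limit is constant, which is a contradiction. Hence $\diff u_k$ is bounded, and the same regularity theorem gives smooth convergence.
\end{proof}

\end{document}
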